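\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\df}{\mathrm{def}}
\newcommand{\dfc}{\mathrm{def}_{c}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\GG}{\mathcal{G}}

\begin{document}

\title{On the deficiency of planar graphs\\ and of minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{deficiency} of a graph is the least number of pendant edges that must be attached to it so that the resulting graph has an interval edge-coloring. Bouchard, Hertz and Desaulniers conjectured that the deficiency of a graph of order $n$ is at most $n$. Asratian, Casselgren and Petrosyan conjectured the same for a smaller parameter, the cyclic deficiency. We prove that for planar graphs the maximum of both parameters is $\Theta(n^{3/2})$. More generally, for every proper minor-closed class both maxima are $\Theta(n^{3/2})$ if the class contains all planar graphs, $\Theta(n\log n)$ if it contains all apex-forests but not all planar graphs, and $O(n)$ otherwise. Thus the two conjectures hold up to a constant factor in a minor-closed class exactly when the class omits an apex-forest. In the first two cases we obtain the stronger upper bounds $O(n\sqrt{\Delta})$ and $O(n\log\Delta)$, where $\Delta$ is the maximum degree.
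\end{abstract}

\bigskip
\section{Introduction}

All graphs in this paper are finite and simple, and undefined terms can be found in \cite{West}. We write $V(G)$, $E(G)$ and $\Delta(G)$ for the vertex set, the edge set and the maximum degree of a graph $G$. A minor-closed class of graphs is \emph{proper} if it omits some graph. An \emph{apex-forest} is a graph that becomes a forest after the deletion of at most one vertex. Every apex-forest is planar.

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and a nonempty subtree $T_v$ for each $v\in V(G)$, such that $T_u$ and $T_v$ share a node whenever $uv\in E(G)$. The \emph{bag} of a node $x$ is the set $\{v: x\in V(T_v)\}$, and the \emph{width} is the largest size of a bag minus one. The \emph{treewidth} of $G$ is the least width of a tree-decomposition. The \emph{pathwidth} is the least width when $T$ is required to be a path.

Let $h:E(G)\to\mathbb{Z}$. The \emph{span} $\spn(v,h)$ of a vertex $v$ is the size of the smallest interval of integers containing the values of $h$ on the edges at $v$; it is $0$ if $v$ is isolated. Put $\spn(h)=\sum_{v}\spn(v,h)$. A proper edge-coloring is an \emph{interval coloring} if the span of each vertex equals its degree. The \emph{deficiency} of $G$ is
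$$\df(G)=\min_{\alpha}\ \spn(\alpha)-2|E(G)|,$$
where $\alpha$ ranges over the proper edge-colorings of $G$. It counts the colors missing from the intervals, and so it equals the number of pendant edges needed to make $G$ interval colorable. The \emph{cyclic deficiency} $\dfc(G)$ is defined in the same way, with colors in $\mathbb{Z}_t$, cyclic intervals in place of intervals, and the minimum taken also over $t$. We always have $\dfc(G)\leq\df(G)$.

Interval colorings go back to Asratian and Kamalian \cite{AK}, who used them to model timetables in which nobody waits. For planar graphs that have such a coloring, the largest possible number of colors is known. Hambardzumyan and Muradyan \cite{HM} and, independently, Axenovich et al.\ \cite{Ax} proved the sharp bound $(3n-4)/2$ for order $n$, and \cite{HM} also contains the sharp bound $n-1$ for outerplanar graphs. Many planar graphs, however, have no interval coloring. For them the basic question is how much waiting is unavoidable, and this is what the deficiency measures.

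The deficiency was introduced by Giaro, Kubale and Ma\l afiejski \cite{GKM}. They showed that the Hertz graphs, which are planar, bipartite and of pathwidth at most $3$, can have deficiency $(1-o(1))n$. Bouchard, Hertz and Desaulniers \cite{BHD} conjectured that $\df(G)\leq |V(G)|$ for all $G$; see \cite{CP} for a recent account. Asratian, Casselgren and Petrosyan \cite{ACP} introduced the cyclic deficiency and conjectured that $\dfc(G)\leq |V(G)|$. They proved this for $\Delta(G)\leq 5$ and for bipartite graphs with $\Delta(G)\leq 8$. Outerplanar graphs satisfy both conjectures by a theorem of Khachatrian \cite{Kh}, and the bipartite ones have deficiency $0$ \cite{GK}. For an arbitrary graph, Vizing's theorem gives $\df(G)\leq\Delta(G)|V(G)|$.

For a class $\GG$, let $\df(\GG,n)$ and $\dfc(\GG,n)$ be the largest deficiency and the largest cyclic deficiency of a graph in $\GG$ with at most $n$ vertices. We prove the following classification, in which the implied constants depend on $\GG$.

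\begin{theorem*}
Let $\GG$ be a proper minor-closed class. Then both $\df(\GG,n)$ and $\dfc(\GG,n)$ are
\begin{description}
\item[(i)] $\Theta(n^{3/2})$, if $\GG$ contains all planar graphs;
\item[(ii)] $\Theta(n\log n)$, if $\GG$ contains all apex-forests but omits a planar graph;
\item[(iii)] $O(n)$, if $\GG$ omits an apex-forest.
\end{description}
\end{theorem*}

The lower bounds are attained by bipartite graphs, so both conjectures fail even for bipartite graphs of treewidth $2$. Most of the work lies in the upper bounds. In (i) and (ii) we prove them in the forms $O(n\sqrt\Delta)$ and $O(n\log\Delta)$. Case (iii) extends the linear bound from outerplanar graphs to every minor-closed class in which a linear bound holds. We do not optimize the constants, and we do not determine the classes in which the constant in (iii) can be taken to be $1$.

\section{Main Results}

We start with the known results on which the proofs rely.

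\begin{lemma}\label{Minor}
Let $\GG$ be a proper minor-closed class. There are constants $c,k,p$ such that the following hold for every $G\in\GG$ of order $n\geq 2$.
\begin{description}
\item[(a)] \cite{Mader} $|E(G)|\leq cn$.
\item[(b)] \cite{AST} For every real $s\geq 1$, one can delete at most $cn/\sqrt{s}$ vertices from $G$ so that each remaining component has at most $s$ vertices.
\item[(c)] \cite{RS,Bod} If $\GG$ omits a planar graph, then $G$ has treewidth less than $k$ and pathwidth at most $c\log n$.
\item[(d)] \cite{DEJMW} If $\GG$ omits an apex-forest, then $G$ has a tree-decomposition with bags of size at most $k$ in which each tree $T_v$ has pathwidth at most $p$.
\end{description}
\end{lemma}

\begin{lemma}\cite{BF}\label{BF}
If $z_1,\ldots,z_m\in\mathbb{R}^n$ satisfy $\|z_j\|_1\leq a$ for all $j$, then there are signs $\varepsilon_j\in\{-1,1\}$ with $\|\sum_j\varepsilon_jz_j\|_\infty\leq 2a$.
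\end{lemma}

\begin{lemma}\cite{GS}\label{GS}
Suppose that each vertex of a bipartite graph has a linear order of preference on its incident edges. Then there is a matching which is \emph{stable}: each edge outside the matching has an end that prefers an edge of the matching to it.
\end{lemma}

The next lemma allows us to work with colorings that are not proper.

\begin{lemma}\label{Proper}
If $h:E(G)\to\mathbb{Z}$ takes each value on at most $\mu$ edges at each vertex, then
$$\df(G)\leq(\mu+1)\,\spn(h).$$
\end{lemma}
\begin{proof}
By Vizing's theorem there is a map $\beta:E(G)\to\{0,\ldots,\mu\}$ which is a proper edge-coloring on each set $h^{-1}(i)$. Then $\alpha=(\mu+1)h+\beta$ is proper, and $\spn(v,\alpha)\leq(\mu+1)\spn(v,h)$ for every $v$.
\end{proof}

Given a partition of $E(G)$, we call a vertex \emph{shared} if it is incident with edges from two different parts.

\begin{lemma}\label{Parts}
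For every proper minor-closed class $\GG$ there is a constant $c_1$ with the following property. For $G\in\GG$ and real $s\geq 1$, the set $E(G)$ has a partition into parts of size at most $s$ with at most $c_1|E(G)|/\sqrt{s}$ shared vertices. If $\GG$ omits a planar graph, then $\sqrt{s}$ can be replaced by $s$.
\end{lemma}
\begin{proof}
Obtain $H$ from $G$ by deleting the isolated vertices and subdividing each edge once. Then $|V(H)|\leq 3|E(G)|$. Subdivision creates no $K_t$-minor for $t\geq 4$, so all these graphs $H$ lie in one proper minor-closed class. By Lemma \ref{Minor}(b), there is a set $Z$ of $O(|E(G)|/\sqrt s)$ vertices such that the components of $H-Z$ have at most $s$ vertices.

If $\GG$ omits a planar graph, then $H$ has a rooted tree-decomposition of bounded width, and we choose $Z$ differently. As long as more than $s$ vertices remain, take a lowest node $x$ such that the bags of $x$ and its descendants contain more than $s$ remaining vertices. Add the bag of $x$ to $Z$ and discard all those vertices. There are at most $|V(H)|/s$ steps, so $|Z|=O(|E(G)|/s)$. Since each $x$ was lowest, the components of $H-Z$ have at most $s$ vertices.

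In either case, replace each subdividing vertex in $Z$ by its two neighbors. This at most doubles $|Z|$, and the components of $H-Z$ still have at most $s$ vertices. Put two edges of $G$ in the same part when their subdividing vertices lie in the same component of $H-Z$. Then all shared vertices belong to $Z$.
\end{proof}

Our first upper bound covers planar graphs. We halve the range of colors repeatedly, with errors that form a convergent series. A similar refinement through successive scales appears in the work of Leighton, Maggs and Rao on packet routing \cite{LMR}.

\begin{theorem}\label{Sqrt}
For every proper minor-closed class $\GG$ there is a constant $C$ such that every $G\in\GG$ satisfies
$$\df(G)\leq C\,|V(G)|\sqrt{\Delta(G)}.$$
\end{theorem}
\begin{proof}
We may assume that $\Delta=\Delta(G)\geq 2$. Put $q=\lceil\log_2\Delta\rceil$ and
$$s_i=\max\{1,\,2^{(3i-q)/2}\}\qquad(1\leq i\leq q).$$
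We construct partitions $\mathcal F_q,\ldots,\mathcal F_0$ of $E(G)$, where $\mathcal F_i$ consists of $2^{q-i}$ sets, some of which may be empty. Let $\Delta_i$ be the largest maximum degree of a subgraph formed by a set of $\mathcal F_i$.

Start with $\mathcal F_q=\{E(G)\}$. For $i\geq 1$ and $F\in\mathcal F_i$, apply Lemma \ref{Parts} with $s=s_i$ to the subgraph formed by $F$. The degree vector of each part has $\ell_1$-norm at most $2s_i$. Give signs to these vectors by Lemma \ref{BF}. The union of the positive parts and the union of the negative parts are the two sets of $\mathcal F_{i-1}$ that replace $F$. The degrees of a vertex in these two sets differ by at most $4s_i$. Hence $\Delta_{i-1}\leq\Delta_i/2+2s_i$, and therefore
$$\Delta_0\leq\frac{\Delta}{2^q}+4\sum_{i=1}^q\frac{s_i}{2^i}\leq 1+4\sum_{i=1}^q\left(2^{-i}+2^{(i-q)/2}\right)<19.$$

Number the sets of $\mathcal F_0$ so that, for each $i$, the $2^i$ sets descending from any one set of $\mathcal F_i$ are consecutive. Let $h(e)$ be the number of the set containing $e$. For a vertex $v$, take the least $i$ such that one set $F\in\mathcal F_i$ contains all edges at $v$. Then $\spn(v,h)\leq 2^i$. Moreover, if $i\geq 1$, then $v$ is shared in the partition used to split $F$. For a given $i\geq1$ this happens for at most $c_1|E(G)|/\sqrt{s_i}$ vertices. Consequently,
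$$\spn(h)\leq |V(G)|+c_1|E(G)|\sum_{i=1}^q2^{(i+q)/4}\leq |V(G)|+10c_1|E(G)|\sqrt{\Delta}.$$
The result follows from Lemma \ref{Proper} with $\mu=18$ and Lemma \ref{Minor}(a).
\end{proof}

\begin{theorem}\label{Log}
For every minor-closed class $\GG$ that omits a planar graph there is a constant $C$ such that every $G\in\GG$ with $\Delta(G)\geq 2$ satisfies
$$\df(G)\leq C\,|V(G)|\log\Delta(G).$$
\end{theorem}
\begin{proof}
Put $\Delta=\Delta(G)$ and apply Lemma \ref{Parts} with $s=\Delta^2$. The set $Z$ of shared vertices satisfies $|Z|\leq c_1|E(G)|/\Delta^2$.

Each part $F$ forms a subgraph with at most $2\Delta^2$ vertices. By Lemma \ref{Minor}(c), this subgraph has a path-decomposition with bags of size $O(\log\Delta)$. Assign each edge of $F$ to a bag containing its ends, and color the edges $1,\ldots,|F|$ in the order of their bags. If a color lies in the interval spanned by the colors of $F$ at a vertex $v$, then $v$ belongs to the bag of the edge with that color. So the spans within $F$ sum to $O(|F|\log\Delta)$.

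Together these colorings give a coloring of $G$ which is proper at all vertices outside $Z$. The spans of these vertices sum to $O(|E(G)|\log\Delta)$. Now uncolor all edges with an end in $Z$. Recolor them one at a time, giving each the least color which is at least its old color and does not appear on an adjacent edge. We obtain a proper coloring $\alpha$, and no color has increased by more than $2\Delta$.

Outside $Z$, at most $\Delta|Z|$ vertices are affected, and the span of each grows by at most $2\Delta$. A vertex of $Z$ has span at most $\Delta^2+2\Delta\leq2\Delta^2$. Thus
$$\spn(\alpha)\leq O(|E(G)|\log\Delta)+4\Delta^2|Z|=O(|V(G)|\log\Delta).\qedhere$$
\end{proof}

We turn to classes that omit an apex-forest. Say that a rooted tree has \emph{rank at most $r$} if its edges can be labeled \emph{heavy} and \emph{light} so that
\begin{itemize}
\item each node that has children is joined to exactly one of them by a heavy edge, and
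\item each downward path contains at most $r$ light edges.
\end{itemize}
It suffices to achieve this with ``at most one'' in place of ``exactly one'', since further edges can then be made heavy.

\begin{lemma}\label{Rank}
For every minor-closed class $\GG$ that omits an apex-forest there are integers $k,r\geq1$ with the following property. Every $G\in\GG$ has a rooted tree-decomposition in which each node has at most two children, each bag has size at most $k$, and each $T_v$ has rank at most $r$.
\end{lemma}
\begin{proof}
We first show, by induction on $p$, that a rooted tree $S$ of pathwidth at most $p$ has rank at most $2p$. For $p=0$ the tree has no edges. For $p\geq 1$, take a path-decomposition of $S$ of width at most $p$ with nonempty bags. Let $R$ be the union of the paths from the root to a node in the first bag and to a node in the last bag. Since $R$ is connected, it meets every bag. So the components of $S-V(R)$ have pathwidth at most $p-1$, and we label them by induction.

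At most one node has two children in $R$. If there is such a node, make one of its two downward edges in $R$ light. Make the other edges of $R$ heavy and the edges leaving $R$ light. A downward path now has at most $2+2(p-1)$ light edges.

Take the decomposition from Lemma \ref{Minor}(d), root it anywhere, and label each $T_v$ as above. Replace each node $x$ that has children $y_1,\ldots,y_m$, $m\geq 3$, by a downward path $x_1\ldots x_m$ of nodes with the same bag, and make $y_i$ a child of $x_i$. In each $T_v$ that contained $x$, let $x_iy_i$ inherit the label of $xy_i$ whenever that edge was in $T_v$. Make $x_ix_{i+1}$ light if $xy_i$ was a heavy edge of $T_v$, and heavy otherwise.

Each node has at most one heavy downward edge. A downward path that uses a new light edge $x_ix_{i+1}$ either ends in $\{x_1,\ldots,x_m\}$ or leaves this set by an inherited light edge. Hence $r=4p+1$ suffices.
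\end{proof}

In the next proof we regard colors as times and schedule the edges down the tree, running different branches in parallel. Branches that need the same vertex may delay one another. To control the delays, we let a light branch start only after a number of auxiliary tasks proportional to its work, and we give priority to the most recent branches. This priority resembles the shortest-in-system rule of adversarial queueing theory \cite{AAFLLK}. The use of stable matchings as color classes is due to Galvin \cite{Galvin}.

\begin{theorem}\label{Linear}
For every minor-closed class $\GG$ that omits an apex-forest there is a constant $C$ such that every $G\in\GG$ satisfies
$$\df(G)\leq C\,|V(G)|.$$
\end{theorem}
\begin{proof}
Take a decomposition of $G$ as in Lemma \ref{Rank}, with a fixed labeling of each $T_v$, and put $M=4k$. We shall prove that
\begin{equation}\label{Goal}
\df(G)\leq 8k(2r+3)M^r|E(G)|,
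\end{equation}
which suffices by Lemma \ref{Minor}(a).

Deleting the light edges splits $T_v$ into downward paths, which we call \emph{$v$-paths}. Paths arising from different vertices of $G$ are regarded as different. The \emph{level} of a $v$-path $Q$ is the number of light edges between the top of $T_v$ and $Q$. It lies in $\{0,\ldots,r\}$, and only one $v$-path has level $0$. If $Q$ has level $i\geq 1$, let $x(Q)$ be the parent of its top node. This node lies on a $v$-path $Q^+$ of level $i-1$.

A node has at most two children, so it has at most one light downward edge in each $T_v$. We obtain the following property.
\begin{description}
\item[(1)] Each node lies on at most $k$ paths and equals $x(Q)$ for at most $k$ paths $Q$.
\end{description}

\emph{Tasks.} We define a set of tasks. Each task is \emph{located} at a node and \emph{belongs} to one or two of the paths through that node.

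Each edge $uv$ of $G$ is a task. It is located at an arbitrary common node of $T_u$ and $T_v$, and it belongs to the $u$-path and the $v$-path through this node. Next we go through the paths $Q$ of positive level, in order of decreasing level. Let $w(Q)$ be the number of tasks belonging to $Q$. We create $Mw(Q)$ auxiliary tasks, located at $x(Q)$ and belonging only to $Q^+$. They form the \emph{toll} of $Q$.

An edge belonging to a path of level $i$ gives rise, through that path, to $M+\cdots+M^i$ auxiliary tasks. Hence the total number $N$ of tasks satisfies
\begin{equation}\label{Count}
N\leq 2|E(G)|(1+M+\cdots+M^r)\leq 4M^r|E(G)|.
\end{equation}

Order the tasks at each node so that each toll is consecutive. The \emph{predecessors} of a task are the earlier tasks at its node and all tasks at the proper ancestors of its node. They form a chain, whose last element is the \emph{immediate predecessor}.

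\emph{Machines.} For each $v\in V(G)$ and $0\leq i\leq r$ we introduce two machines $(v,i)^+$ and $(v,i)^-$. Orient the edges of $G$ arbitrarily. An edge directed from $u$ to $v$, whose $u$-path has level $i$ and whose $v$-path has level $j$, uses $(u,i)^+$ and $(v,j)^-$. An auxiliary task belonging to a $v$-path of level $i$ uses $(v,i)^+$ and a private machine of its own. In this way the tasks become the edges of a bipartite graph on the machines.

\emph{The schedule.} We execute tasks at times $1,2,\ldots$. A task is \emph{ready} at time $t$ if all its predecessors, but not the task itself, were executed before time $t$. The tasks belonging to a path form a chain, which gives a second property.
\begin{description}
\item[(2)] At each time, at most one task belonging to a given path is ready.
\end{description}

Let $\tau(a)$ be the time at which a task $a$ is executed. Let $\sigma(a)$ be the time at which its immediate predecessor is executed, with $\sigma(a)=0$ if there is none. For a path $Q$ of positive level with $w(Q)>0$, put $b(Q)=\sigma(a)$, where $a$ is the first task of the toll of $Q$. This number is determined before any task belonging to $Q$ becomes ready.

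At each time, the machines $(v,i)^\pm$ with $i\geq 1$ rank their ready tasks by the value $b(Q)$ of the $v$-path $Q$ to which the task belongs. Larger values are preferred, and ties are broken arbitrarily. Every other machine has at most one ready task, by (2). Using Lemma \ref{GS}, we execute a stable matching of the ready tasks. This matching is nonempty while tasks remain, so all tasks are eventually executed.

\emph{The delays.} Put $\ell(a)=\tau(a)-\sigma(a)$ and $L=\sum_a\ell(a)$. A \emph{delay} is a pair $(a,t)$ such that $a$ is ready at time $t$ but is not executed then. There are exactly $L-N$ delays.

Consider a delay $(a,t)$. By stability, some machine $(v,i)^\pm$ used by $a$ executes at time $t$ a task $a'$ that it prefers to $a$. Necessarily $i\geq 1$. The $v$-paths $Q$ and $Q'$ to which $a$ and $a'$ belong both have level $i$, and $b(Q')\geq b(Q)$. We charge the delay to $Q$, call $a'$ its \emph{cause}, and call $Q'$ a \emph{rival} of $Q$.

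Fix a $v$-path $Q$ of level $i\geq1$ with $w(Q)>0$. The tasks located at $x(Q)$ or on $Q$ form a chain $a_1,\ldots,a_m$ in which each task is the immediate predecessor of the next. Thus the interval $J=\{\sigma(a_1)+1,\ldots,\tau(a_m)\}$ has size
$$L(Q):=\ell(a_1)+\cdots+\ell(a_m).$$
All delays charged to $Q$ occur at times in $J$. By (2) they occur at distinct times, so they have distinct causes. Their number is therefore at most $\sum w(Q')$, where the sum is over the rivals $Q'$ of $Q$.

Let $Q'$ be a rival. Its whole toll is executed after time $b(Q')\geq b(Q)\geq\sigma(a_1)$, and before some delay charged to $Q$. So this toll is executed within $J$. The tolls of the rivals are disjoint, and all their tasks use the one machine $(v,i-1)^+$. It follows that $M\sum w(Q')\leq L(Q)$. Hence at most $L(Q)/M$ delays are charged to $Q$. Summing over $Q$ and using (1), we get
$$L-N\leq\frac1M\sum_QL(Q)\leq\frac{2kL}{M}=\frac L2,$$
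that is, $L\leq 2N$.

\emph{The coloring.} Let $h(e)=\tau(e)$ for $e\in E(G)$. Each edge at a vertex $v$ uses one of the $2r+2$ machines $(v,i)^\pm$. So $h$ takes each value on at most $2r+2$ edges at $v$.

Let $L_v$ be the sum of $\ell(a)$ over the tasks $a$ located in $T_v$. Let $\sigma_v$ be the last time at which a task located at a proper ancestor of the top of $T_v$ is executed, or $0$ if there is no such task. For an edge $e$ at $v$, the number $h(e)-\sigma_v$ is the sum of $\ell$ over $e$ and its predecessors located in $T_v$. Therefore $1\leq h(e)-\sigma_v\leq L_v$, and
$$\spn(h)\leq\sum_vL_v\leq kL\leq 2kN.$$
Now (\ref{Goal}) follows from (\ref{Count}) and Lemma \ref{Proper}.
\end{proof}

It remains to prove the lower bounds. We obtain them from a single vertex whose neighborhood is hard to separate.

\begin{lemma}\label{Hub}
Let $u$ be a vertex of degree $D$ in a graph $G$, and let $1\leq j<D$. Suppose that, for every partition of the neighbors of $u$ into sets $X$ and $Y$ with $|X|=j$, at least $\kappa$ vertices are needed to meet all $X$--$Y$ paths in $G-u$. Then
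$$\dfc(G)\geq\frac{\kappa D}{2}-2|E(G)|.$$
\end{lemma}
\begin{proof}
Take a proper edge-coloring with colors in $\mathbb{Z}_t$. For each vertex $v$, take a cyclic interval $I(v)$ containing the colors at $v$. Let $\gamma_1,\ldots,\gamma_D$ be the colors at $u$ in cyclic order, with indices modulo $D$. Let $uv_i$ be the edge of color $\gamma_i$, and put $S_i=\{v:\gamma_i\in I(v)\}$.

Fix $i$. Let $X=\{v_{i+1},\ldots,v_{i+j}\}$, let $Y$ consist of the other neighbors of $u$, and let $K$ be the cyclic interval from $\gamma_{i+1}$ to $\gamma_{i+j}$. Adjacent vertices have intersecting intervals. So the union of the sets $I(v)$ along an $X$--$Y$ path is a cyclic interval. It meets both $K$ and its complement, and hence contains an end of $K$. Thus $S_{i+1}\cup S_{i+j}$ meets all $X$--$Y$ paths in $G-u$, and $|S_{i+1}|+|S_{i+j}|\geq\kappa$. Summing over $i$ gives $\sum_v|I(v)|\geq\sum_i|S_i|\geq\kappa D/2$.
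\end{proof}

The first family below comes from joining a new vertex to the leaves of a tree. This construction is due to Petrosyan and Khachatrian \cite{PK}, and a linear lower bound on its cyclic deficiency appears in \cite{ACP}. The argument with signed digits is a familiar way to bound cuts in complete trees.

\begin{theorem}\label{Lower}\leavevmode
\begin{description}
\item[(a)] For every $m\geq 1$ there is a bipartite apex-forest $A_m$ of order $(3^{m+1}+1)/2$ with
$$\dfc(A_m)\geq\frac{(m-41)\,3^m}{8}.$$
\item[(b)] For every even $m\geq 2$ there is a bipartite planar graph $B_m$ of order $3m^2+1$ with
$$\dfc(B_m)\geq\frac{(m-48)\,m^2}{4}.$$
\end{description}
\end{theorem}
\begin{proof}
(a) Let $T$ be the complete ternary tree with $3^m$ leaves. Form $A_m$ by joining a new vertex $u$ to all leaves. This graph is a bipartite apex-forest with fewer than $\frac52\cdot3^m$ edges. Put $j=1+3+\cdots+3^{m-1}$.

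For an integer $z$, let $f(z)$ be the least number of terms $\pm3^e$, $e\geq 0$, whose sum is $z$. We claim that $f(3z+1)\geq f(z)+1$. In a representation of $3z+1$, the terms $\pm1$ sum to $3y+1$ for some integer $y$. So there are at least $|3y+1|\geq|y|+1$ of them. Replacing them by $|y|$ terms $\pm 3$ with sum $3y$, and dividing by $3$, gives a shorter representation of $z$. This proves the claim, and hence $f(j)\geq m$.

Let $X,Y$ be a partition of the leaves with $|X|=j$, and let $S\subseteq V(T)$ meet all $X$--$Y$ paths. Let $U$ be the union of $X$ and the vertex sets of the components of $T-S$ that meet $X$. The leaves in $U$ are exactly those of $X$. Every edge of $T$ with exactly one end in $U$ has an end in $S$, so there are at most $4|S|$ such edges.

The indicator of $U$ at a leaf equals its value at the root plus its changes along the path to that leaf. Summing over all leaves expresses $j$ as a sum of at most $4|S|+1$ terms $\pm3^e$. Therefore $|S|\geq(m-1)/4$, and Lemma \ref{Hub} with $D=3^m$ gives the bound.

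(b) Take the grid with $m$ rows and $2m$ columns. For $1\leq i\leq m$, attach $m$ pendant vertices to the top vertex of column $2i$. Let $C_i$ consist of this column and these pendant vertices. Form $B_m$ by joining a new vertex $u$ to all $m^2$ pendant vertices. This graph is planar and bipartite, and it has fewer than $6m^2$ edges.

Let $X,Y$ be a partition of the neighbors of $u$ into equal halves. Each of $X$ and $Y$ meets at least $m/2$ of the disjoint sets $C_i$. So a set of fewer than $m/2$ vertices misses some $C_i$ that meets $X$, some $C_{i'}$ that meets $Y$, and some row. The union of these three sets contains an $X$--$Y$ path. Now apply Lemma \ref{Hub} with $D=m^2$ and $\kappa=m/2$.
\end{proof}

Since $\dfc(G)\leq\df(G)$ and $\Delta(G)<|V(G)|$, Theorems \ref{Sqrt}, \ref{Log} and \ref{Linear} give the upper bounds in the theorem stated in the introduction. In each family of Theorem \ref{Lower}, consecutive members have orders within a bounded ratio, so that theorem gives the lower bounds. This completes the classification.

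The dependence on the maximum degree is also sharp. Let $\Delta$ be large and $n\geq\Delta$. Take the largest $B_m$ with at most $\Delta$ vertices, and as many disjoint copies of it as fit on $n$ vertices. The cyclic deficiency of a graph is at least the sum of the cyclic deficiencies of its components. We thus obtain a bipartite planar graph of maximum degree at most $\Delta$ and cyclic deficiency $\Omega(n\sqrt\Delta)$. Copies of $A_m$ give, in the same way, a bipartite graph of treewidth $2$ with cyclic deficiency $\Omega(n\log\Delta)$. Finally, the Hertz graphs \cite{GKM,ACP} show that the linear order in Theorem \ref{Linear} is attained, for both parameters, already at pathwidth at most $3$.

\end{document}
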